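\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\title[Optimal Lifshitz bounds on arbitrary graphs]{Optimal Lifshitz bounds for percolation Hamiltonians on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35 (primary), 35P15, 47B80 (secondary)}

\begin{document}

\begin{abstract}
We consider percolation Hamiltonians and Anderson models on graphs with no symmetry, no upper volume bound and no degree bound. On every finite graph, the mean number of low eigenvalues is shown to obey matching upper and lower bounds given by a deterministic packing problem. Along any sequence of $\delta$-dimensional density we deduce a Lifshitz bound with exponent $\delta/(\delta+1)$ and an explicit constant. Both the exponent and the constant are optimal.
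\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the work \cite{SSV} of Samavat, Stollmann and Veseli\'c on the low lying spectrum of two random operators on a graph. Each site is declared open with probability $p$. The closed sites either carry a potential, which gives an Anderson model, or are deleted, which gives the percolation Hamiltonian. The question is how fast the integrated density of states $N(E)$ vanishes as $E\searrow0$.

According to Lifshitz \cite{Lif}, an eigenvalue below $E$ comes from an open region $A$ whose Dirichlet ground state energy is at most $E$, and such a region has probability $p^{|A|}$. On $\ZZ^d$ this predicts $\ln N(E)\sim-\gamma E^{-d/2}$. A short proof for the exponent is given in \cite{Simon}. The constant $\gamma$ is accessible by the large deviation theory of Donsker and Varadhan, or by Sznitman's enlargement of obstacles; see \cite{DV,Antal,Sznitman,BK}. Percolation Laplacians were treated in \cite{KM,MS} on $\ZZ^d$ and in \cite{AV,SSV} on Cayley graphs.

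Much less is known for inhomogeneous graphs. The general theorem of \cite[Section 3]{SSV} assumes that all balls of radius $r$ have at most $b_dr^d$ vertices, and that most balls along a sequence $\cF$ of finite sets have at least $\eta r^\delta$ vertices. Its conclusion is
\begin{equation}\label{old}
\overline N_\cF(E)\le\exp\big[-\gamma E^{-\delta/(d+1)}\big],
\end{equation}
where $\overline N_\cF$ is the upper density of states along $\cF$ and $\gamma$ depends on $b_d$. The closest later results are due to Shou, Wang and Zhang \cite{SWZ1,SWZ2} and concern Ahlfors regular graphs, for which $d=\delta$. In \cite{SWZ2} they obtain the exponent $\delta/\beta$, with unspecified constants, if the Neumann spectral gap of balls is at least $cr^{-\beta}$.

We show that the lower volume bound alone implies
\begin{equation}\label{new}
\overline N_\cF(E)\le\exp\big[-(\kappa-o(1))\,|\ln p|\,E^{-\delta/(\delta+1)}\big]\qquad(E\searrow0),
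\end{equation}
where $\kappa=\kappa(\delta,\eta)$ is given by a root of an equation in Bessel functions (Theorem \ref{thm:density}). Neither an upper volume bound nor a degree bound is needed. Moreover, \eqref{new} is an asymptotic equality for a graph which satisfies the hypotheses of \cite{SSV} for every $d>\delta$. Even for $d=\delta$, neither the exponent nor the constant can be improved (Theorem \ref{thm:optimal}).

The bound \eqref{new} rests on the fact that Lifshitz's mechanism is correct on \emph{every} finite graph. Up to factors close to $1$ in the energy and in the exponent, the mean number of eigenvalues below $E$ is the maximum of $\sum_ip^{|A_i|}$ over disjoint sets $A_i$ of ground state energy at most $E$ (Theorem \ref{thm:packing}). The range of energies in which this holds does not depend on the graph. A version for all non-negative i.i.d.\ potentials is given in Theorem \ref{thm:general}.

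Several ingredients have a history. Removing exceptional regions and proving a spectral gap on the rest is in the spirit of \cite{Sznitman}, although we use level sets and no coarse graining. Connected sets are counted by comparison with a percolation process, as in \cite[Chapter 5]{Kesten}. To deal with unbounded degrees we use the forest decomposition of Nagamochi and Ibaraki \cite{NI}; sampling edges with probability inversely proportional to their forest index is an idea from graph sparsification \cite{HP}. The Faber--Krahn exponent in Lemma \ref{lem:FK}, and the use of Vicsek type trees to show that it is sharp, are due to Barlow, Coulhon and Grigor'yan \cite{BCG}. What we need in addition is the sharp constant.

\section{Preliminaries}

Graphs are undirected, without loops or multiple edges. A finite set $F$ of vertices is identified with the subgraph it induces, and $B^F_r(x)$ is the closed ball for the graph distance of $F$. For real functions on $F$ put
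\[
Q(f)=\sum_{\{x,y\}\text{ edge of }F}(f(x)-f(y))^2,\qquad Q_w(f)=Q(f)+\sum_xw_xf(x)^2,
\]
where $w$ takes values in $[0,\infty]$ and $\infty\cdot0=0$. For non-empty $A\subseteq F$ define
\[
\lambda_F(A,w)=\min\{Q_w(f)\mid\supp f\subseteq A,\ \|f\|=1\},\qquad\lambda_F(A)=\lambda_F(A,0),
\]
with $\|\cdot\|$ the $\ell^2$-norm. This quantity is non-increasing in $A$ and non-decreasing in $w$.

Let $W=(W_x)$ be i.i.d.\ with law $\mu$ on $[0,\infty]$, and let $\Phi(t)=\mu([0,t])$. Throughout we assume that $\Phi(t)>0$ for $t>0$ and that $p:=\Phi(0)<1$. We denote by $h^F_\omega$ the operator of the form $Q_W$ on $\ell^2(\{x\in F\mid W_x<\infty\})$, and by $n(E;h^F_\omega)$ the number of its eigenvalues in $[0,E]$, counted with multiplicity.

For $W_x\in\{0,1\}$ this is the Anderson model of \cite{SSV}, with Neumann conditions at the boundary of $F$. For $W_x\in\{0,\infty\}$ it is the percolation Hamiltonian. We refer to these as the two \emph{Bernoulli models}. If closed sites outside $F$ are also allowed to impose Dirichlet conditions, a non-negative potential is added on the inner boundary of $F$. This preserves all our upper bounds and does not change densities along F\o lner sequences.

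We call $\mu$ \emph{regular} if
\[
\lim_{t\searrow0}\frac{\ln\Phi(Ct)}{\ln\Phi(t)}=1\qquad\text{for every }C>0.
\]
Every law with $p>0$ is regular, and so is every law with $\Phi(t)=t^{s+o(1)}$ for some $s>0$.

All lower bounds come from the following observation.

\begin{lemma}\label{lem:trial}
Let $A_1,\dots,A_k\subseteq F$ be disjoint, $E>0$ and $\eps\in(0,1)$. Then
\[
\bE\,n(E;h^F_\omega)\ge\eps\sum_i\bP\{\lambda_F(A_i,W)\le(1-\eps)E\}.
\]
\end{lemma}

\begin{proof}
Suppose that $l$ of these events occur. The corresponding minimizers are orthonormal, and the compression of $h^F_\omega$ to their span is non-negative with trace at most $l(1-\eps)E$. So at most $(1-\eps)l$ of its eigenvalues exceed $E$. The min-max principle gives $n(E;h^F_\omega)\ge\eps l$.
\end{proof}

We next introduce a notion of boundary size that is insensitive to large degrees. Let $F$ be connected. Following \cite{NI}, partition its edges into forests $\cT_1,\cT_2,\dots$, where $\cT_i$ is a maximal forest among the edges not in $\cT_1\cup\dots\cup\cT_{i-1}$. Write $\iota(e)=i$ for $e\in\cT_i$. By maximality, the endpoints of $e$ are joined by a path in $\cT_i$ for every $i<\iota(e)$. If $\partial A$ is the set of edges of $F$ with exactly one endpoint in $A$, we put
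\[
\per A=\sum_{e\in\partial A}\frac1{\iota(e)}.
\]
This \emph{perimeter} is additive over the connected components of $A$. Since $\cT_1$ is a spanning tree, $\per A\ge1$ unless $A=\emptyset$ or $A=F$. The next two lemmas say that it is small enough for a Cheeger inequality and large enough for counting.

\begin{lemma}\label{lem:coarea}
For every $g\ge0$ on $F$,
\[
\int_0^\infty2t\,\per\{g>t\}\,dt\le3\|g\|\,Q(g)^{1/2}+Q(g).
\]
\end{lemma}

\begin{proof}
The integral equals $\sum_ii^{-1}\sum_{\{x,y\}\in\cT_i}|g(x)^2-g(y)^2|$. Root each tree of $\cT_i$ and let $x$ be the endpoint farther from the root; then each vertex occurs as $x$ at most once. We have
\[
|g(x)^2-g(y)^2|\le2g(x)|g(x)-g(y)|+|g(x)-g(y)|^2.
\]
So the inner sum is at most $2\|g\|Q_i^{1/2}+Q_i$, where $Q_i$ is the contribution of $\cT_i$ to $Q(g)$. Now use the Cauchy--Schwarz inequality in $i$, together with $\sum_iQ_i=Q(g)$ and $\sum_ii^{-2}<9/4$.
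\end{proof}

\begin{lemma}\label{lem:count}
For $x\in F$ and $q\in(0,1)$,
\[
\sum_{A\ni x,\ A\text{ connected}}q^{|A|}\Big(\frac{1-q}{\ee}\Big)^{\per A}\le1.
\]
\end{lemma}

\begin{proof}
Fix a connected $A\ni x$. Let $c_i$ be the number of components of $A$ when only edges inside $A$ of index at most $i$ are used. We claim that
\begin{equation}\label{components}
c_i-1\le|\cT_i\cap\partial A|.
\end{equation}
Assume $c_i\ge2$ and let $C$ be one of these components. Some edge of index larger than $i$ joins $C$ to $A\setminus C$, and its endpoints are connected in $\cT_i$. Hence an edge of $\cT_i$ leaves $C$. That edge must leave $A$, by the definition of $C$. Different components give different edges, which proves \eqref{components}.

Build a spanning tree $T$ of $A$ by scanning the edges inside $A$ in order of increasing index and keeping those that close no cycle. Exactly $c_i-1$ edges of $T$ have index larger than $i$. Therefore
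\[
\sum_{e\in T}\ln\iota(e)\le\sum_{e\in T}\sum_{i<\iota(e)}\frac1i=\sum_i\frac{c_i-1}{i}\le\per A.
\]
Now retain each edge $e$ of $F$ independently with probability $q/\iota(e)$. The cluster of $x$ equals $A$ if all edges of $T$ are retained and no edge of $\partial A$ is. Since $1-q/i\ge(1-q)^{1/i}$, this has probability at least $q^{|A|}\ee^{-\per A}(1-q)^{\per A}$. Summing over $A$ gives the assertion.
\end{proof}

\section{Spectral bounds for arbitrary finite graphs}

For $E>0$ and $z\in(0,1)$ define the \emph{packing function}
\[
\Pi_F(E,z)=\max\Big\{\sum_iz^{|A_i|}\ \Big|\ A_i\subseteq F\text{ disjoint and non-empty},\ \lambda_F(A_i)\le E\Big\}.
\]
The empty family is allowed. Note that $\Pi_F$ involves only the free Laplacian.

\begin{theorem}\label{thm:packing}
Let $\mu$ be regular and $\eps\in(0,\frac12)$. There is $E_0=E_0(\mu,\eps)>0$ such that for every finite graph $F$ and $0<E\le E_0$,
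\[
\eps\,\Pi_F\big((1-2\eps)E,\Phi(E)^{1+\eps}\big)\le\bE\,n(E;h^F_\omega)\le\Pi_F\big((1+\eps)E,\Phi(E)^{1-\eps}\big).
\]
\end{theorem}

In the Bernoulli models $\Phi(E)=p$ for $E<1$. For laws that are not regular one has to optimize over the shape of the potential as well. With $\sup\emptyset=0$, put
\[
P_E(A)=\sup\Big\{\prod_{x\in A}\Phi(w_x)\ \Big|\ \lambda_F(A,w)\le E\Big\},\qquad
\Sigma_F(E,s)=\max\sum_iP_E(A_i)^s,
\]
where the maximum is over families of disjoint non-empty subsets of $F$.

\begin{theorem}\label{thm:general}
For every $\mu$ and $\eps\in(0,1)$ there is $E_0=E_0(\mu,\eps)>0$ such that for every finite graph $F$ and $0<E\le E_0$,
\[
\eps\,\Sigma_F\big((1-\eps)E,1\big)\le\bE\,n(E;h^F_\omega)\le\Sigma_F\big((1+\eps)E,1-\eps\big).
\]
\end{theorem}

The upper bounds have a deterministic part and a probabilistic part. We first locate all low eigenvalues in certain sets with small perimeter and small potential. We then show that there are too few candidates for such sets to affect a union bound.

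Let $F$ be connected. Fix $\eps,\zeta\in(0,1)$ and
\begin{equation}\label{parameters}
0<E\le\frac{\eps\zeta^2}{22},\qquad E'=(1+\eps)E,\qquad\tau=\frac{4E}{\eps\zeta},\qquad S=\{x\in F\mid W_x>\tau\}.
\end{equation}
A non-empty connected set $A\subseteq F$ is \emph{admissible} if $\per A\le\zeta|A|$. This is a deterministic property. An admissible set is a \emph{trap} if
\[
|A\cap S|\le\zeta|A|\qquad\text{and}\qquad\lambda_F(A,W)\le E'.
\]

\begin{lemma}\label{lem:traps}
$n(E;h^F_\omega)$ is at most the number of vertices that belong to a trap.
\end{lemma}

\begin{proof}
By the min-max principle it suffices to prove $Q_W(f)>E\|f\|^2$ for each $f\ne0$ that vanishes on all traps and has $Q_W(f)<\infty$. Passing to $|f|$, we may assume $f\ge0$.

For $t\ge0$, call a component $A$ of $\{f>t\}$ \emph{low} if $\lambda_F(A,W)\le E'$, and \emph{high} otherwise. Let $U_t$ be the union of the low components at level $t$. By domain monotonicity $U_t$ decreases in $t$. It is also constant on the half-open intervals between successive values of $f$. Write $f=g+u$ with
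\[
g=\int_0^\infty1_{U_t}\,dt,\qquad u=\int_0^\infty1_{\{f>t\}\setminus U_t}\,dt.
\]
Then $\{g>t\}=U_t$. Let $x,y$ be neighbours with $f(x)\ge f(y)$. Whenever $f(y)>t$, they lie in the same component of $\{f>t\}$. Hence $g(x)\ge g(y)$ and $u(x)\ge u(y)$. As $g,u\ge0$, it follows that
\begin{equation}\label{split}
Q_W(f)\ge Q_W(g)+Q_W(u).
\end{equation}

Two components, at the same or at different levels, are either nested or disjoint and non-adjacent. So the maximal high components are disjoint and non-adjacent, and they cover $\supp u$. This yields
\begin{equation}\label{u}
\|u\|^2\le Q_W(u)/E'.
\end{equation}

A low component $A$ lies in $\supp f$, so it is not a trap. Thus $\zeta|A|\le\per A+|A\cap S|$. Sum this over the components of $U_t$ and integrate against $2t\,dt$. Lemma \ref{lem:coarea} gives
\[
\zeta\|g\|^2\le3\|g\|\,Q(g)^{1/2}+Q(g)+\frac1\tau\sum_xW_xg(x)^2.
\]
The first term on the right is at most $\frac\zeta2\|g\|^2+\frac9{2\zeta}Q(g)$. By \eqref{parameters},
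\begin{equation}\label{g}
\|g\|^2\le\frac{11}{\zeta^2}Q(g)+\frac2{\zeta\tau}\sum_xW_xg(x)^2\le\frac{\eps}{2E}\,Q_W(g).
\end{equation}
Combining \eqref{split}--\eqref{g} with the Cauchy--Schwarz inequality, we obtain
\[
\|f\|^2\le(\|u\|+\|g\|)^2\le\Big(\frac1{1+\eps}+\frac\eps2\Big)\frac{Q_W(f)}E.
\]
The bracket is smaller than $1$, which finishes the proof.
\end{proof}

\begin{proposition}\label{prop:union}
For each $a\in(0,1)$ there is $\zeta_0(a)\in(0,1)$ with the following property. Let $F$ be connected, let $\zeta\le\zeta_0(a)$, and assume \eqref{parameters}. Suppose that
\[
\bP\{A\text{ is a trap}\}\le a^{|A|}\varrho(A)
\]
for all admissible $A$. Then there are disjoint admissible sets $A_i$ with $\bE\,n(E;h^F_\omega)\le\sum_i\varrho(A_i)$.
\end{proposition}

\begin{proof}
Put $q=a^{1/8}$. Choose $\zeta_0$ so small that $((1-q)/\ee)^{\zeta_0}\ge q$ and $kq^{2k}\le1$ for all $k\ge1/\zeta_0$. By Lemma \ref{lem:count},
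\begin{equation}\label{entropy}
\sum_{A\ni x,\ A\text{ admissible}}q^{2|A|}\le1\qquad(x\in F).
\end{equation}

Suppose first that $|F|\ge1/\zeta$. Then every admissible set has at least $1/\zeta$ vertices, since a proper subset has perimeter at least $1$. Put $\tilde\varrho(A)=q^{4|A|}\varrho(A)$. Lemma \ref{lem:traps} gives
\[
\bE\,n(E;h^F_\omega)\le\sum_{A\text{ admissible}}|A|q^{8|A|}\varrho(A)\le\sum_{A\text{ admissible}}q^{2|A|}\tilde\varrho(A).
\]
Go through the admissible sets in order of decreasing $\tilde\varrho$, and select each set that is disjoint from those selected before. Every admissible $A$ then meets a selected set $A_i$ with $\tilde\varrho(A_i)\ge\tilde\varrho(A)$. By \eqref{entropy}, the last sum is at most $\sum_i|A_i|\tilde\varrho(A_i)\le\sum_i\varrho(A_i)$.

If $|F|<1/\zeta$, the only admissible set is $F$. A function $f$ of mean zero satisfies $\|f\|^2\le|F|^2Q(f)$, as one sees by joining a maximum point of $|f|$ to a point where $f$ vanishes or has the opposite sign. Since $E<|F|^{-2}$, we get $n(E;h^F_\omega)\le1$. By Lemma \ref{lem:traps} this number is zero unless $F$ is a trap. Hence its mean is at most $\varrho(F)$.
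\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
If $\lambda_F(A)\le(1-2\eps)E$ and $W\le\eps E$ on $A$, then $\lambda_F(A,W)\le(1-\eps)E$. By regularity $\Phi(\eps E)\ge\Phi(E)^{1+\eps}$ for small $E$. So the lower bound follows from Lemma \ref{lem:trial}.

For the upper bound we may assume that $F$ is connected, because $n$ is additive and $\Pi_F$ is superadditive over components. The estimate $\sum_{j\le\zeta k}\binom kj\le\zeta^{-\zeta k}(1+\zeta)^k$ gives
\begin{equation}\label{binomial}
\bP\{|A\cap S|\le\zeta|A|\}\le b^{|A|},\qquad b:=(\ee/\zeta)^\zeta\,\Phi(\tau)^{1-\zeta}.
\end{equation}
Put $p_1=(1+p)/2$ and $a=p_1^{\eps/2}$. Fix $\zeta\le\min\{\zeta_0(a),\eps/8\}$ with $(\ee/\zeta)^\zeta\le p_1^{-\eps/4}$. Now $\tau$ is a fixed multiple of $E$. So for $E$ below a threshold depending only on $\mu$ and $\eps$,
\[
\Phi(E)\le p_1\qquad\text{and}\qquad\Phi(\tau)^{1-\zeta}\le\Phi(E)^{1-\eps/4}.
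\]
These inequalities imply $b\le a\,\Phi(E)^{1-\eps}$. A trap also satisfies $\lambda_F(A)\le E'$. Thus Proposition \ref{prop:union} applies with $\varrho(A)=\Phi(E)^{(1-\eps)|A|}$ if $\lambda_F(A)\le E'$, and $\varrho(A)=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Monotonicity in $w$ gives $\bP\{\lambda_F(A,W)\le E\}\ge P_E(A)$, so the lower bound is again Lemma \ref{lem:trial}.

If $p>0$, the upper bound follows from Theorem \ref{thm:packing} with $\eps/2$ in place of $\eps$. Indeed, $\Phi(E)^{1-\eps/2}\le p^{1-\eps}$ for small $E$, and $P_{E'}(A)\ge p^{|A|}$ whenever $\lambda_F(A)\le E'$.

Let $p=0$ and, as before, let $F$ be connected. Put $s=\sqrt{1-\eps}$ and $\zeta=\zeta_0(\frac12)$. Since $\bP\{\Phi(W_x)\le t\}\le t$, we have $\bE\,\Phi(W_x)^{-s}\le(1-s)^{-1}$. If $A$ is a trap, then $\prod_{x\in A}\Phi(W_x)\le P_{E'}(A)$. By Markov's inequality this event has probability at most $(1-s)^{-|A|}P_{E'}(A)^s$. Taking a weighted geometric mean with \eqref{binomial}, we get
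\[
\bP\{A\text{ is a trap}\}\le\big[(1-s)^{-s}b^{1-s}\big]^{|A|}P_{E'}(A)^{1-\eps}.
\]
As $b\to0$ for $E\searrow0$, the bracket is eventually at most $\frac12$. Apply Proposition \ref{prop:union}.
\end{proof}

\begin{remark}
Neither $\eps$ in the upper bound of Theorem \ref{thm:packing} can be dropped. Take $W_x\in\{0,1\}$.

(i) Join a complete graph on $K\ge2$ vertices by one edge to a vertex $o$ that carries $M$ leaves. Let $A_j$ consist of the complete graph, $o$, and $j$ leaves. Then $\lambda_F(A_j)$ is strictly decreasing in $j$ and smaller than $1/K$. Put $j=\lfloor pM/2\rfloor$ and $E=\lambda_F(A_j)$. Every set with $\lambda_F(A)\le E$ contains $o$ and at least $j$ leaves. So $\Pi_F(E,z)\le z^j\to0$ as $M\to\infty$, for each $z<1$. On the other hand, $\liminf_M\bE\,n(E;h^F_\omega)\ge p^{K+1}$.

(ii) Let $F$ be complete with $K\ge1/E$ vertices, and let $(1+\eps)E<1$. Then $\Pi_F((1+\eps)E,p)=p^K$, whereas the constant trial function gives $\bE\,n(E;h^F_\omega)\ge Kp^{K-1}(1-p)$.
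\end{remark}

\section{Upper spectral bounds under a lower volume bound}

Let $\cF=(F_j)_{j\in\NN}$ be a sequence of finite subsets of an arbitrary graph $G$. As in \cite{SSV} we put
\[
\overline N_\cF(E)=\limsup_{j\to\infty}\frac{\bE\,n(E;h^{F_j}_\omega)}{|F_j|},
\]
and we write $\underline N_\cF(E)$ for the lower limit. The sequence has \emph{$\delta$-dimensional density} $\eta>0$ if, for every $r\ge1$,
\begin{equation}\label{density}
\frac{|\{x\in F_j\mid|B_r^{F_j}(x)|\ge\eta r^\delta\}|}{|F_j|}\to1\qquad(j\to\infty).
\end{equation}
In \cite{SSV} this is also required for $r<1$, which only adds the restriction $\eta\le1$. For any $\delta>0$, condition \eqref{density} forces most vertices to lie in large components of $F_j$, so it implies the same condition with $\delta=\eta=1$. The definition in \cite{SSV} is therefore covered by the two cases
\begin{equation}\label{cases}
\delta>1,\ \eta>0\qquad\text{or}\qquad\delta=\eta=1.
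\end{equation}

Put $\sigma=2^{-\delta}$ in the first case and $\sigma=1$ in the second. Let $m$ be the probability measure on $[0,1]$ with $m([0,v])=\sigma v^\delta$ for $v<1$. It has an atom of mass $1-\sigma$ at $1$. Define
\begin{equation}\label{string}
\Lambda_\delta=\min\Big\{\frac{\int_0^1\psi'(v)^2\,dv}{\int\psi^2\,dm}\ \Big|\ 0\ne\psi\in H^1(0,1),\ \psi(0)=0\Big\},\qquad
\kappa=\big(\eta\,\Lambda_\delta^\delta\big)^{\frac1{\delta+1}}.
\end{equation}
The minimizer solves $-\psi''=\Lambda_\delta\sigma\delta v^{\delta-1}\psi$ with $\psi'(1)=\Lambda_\delta(1-\sigma)\psi(1)$. For $\delta=1$ this gives $\kappa=\pi/2$. For $\delta>1$ the solution is $\sqrt v\,J_\beta(kv^{(\delta+1)/2})$ with $\beta=1/(\delta+1)$, and
\[
\Lambda_\delta=\frac{2^{\delta-2}(\delta+1)^2k^2}{\delta},
\]
where $k$ is the least positive root of $2\delta J_{\beta-1}(k)=(\delta+1)(2^\delta-1)\,kJ_\beta(k)$.

\begin{theorem}\label{thm:density}
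Let $\mu$ be regular, assume \eqref{cases}, and let $\eps>0$. There is $E_0=E_0(\mu,\delta,\eta,\eps)>0$ such that for every graph $G$, every sequence $\cF$ of $\delta$-dimensional density $\eta$, and $0<E\le E_0$,
\[
\overline N_\cF(E)\le\exp\Big[-(1-\eps)\,\kappa\,|\ln\Phi(E)|\,E^{-\frac\delta{\delta+1}}\Big].
\]
\end{theorem}

In view of Theorem \ref{thm:packing}, it remains to find the least possible volume of a set with small ground state energy. The measure $m$ describes the extremal set. It is a long corridor that is as thin as \eqref{density} allows, with all the remaining volume placed at the far end.

\begin{lemma}\label{lem:FK}
Assume \eqref{cases}. Let $n\ge1$ be real and put $R=\lfloor(n/\eta)^{1/\delta}\rfloor+1$. Suppose that $A\subseteq F$ satisfies $1\le|A|\le n$, and that $|B^F_r(x)|\ge\eta r^\delta$ for all $x\in A$ and $r=1,\dots,R$. Then
\[
\lambda_F(A)\ge(1-o(1))\,(\kappa/n)^{\frac{\delta+1}\delta},
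\]
where $o(1)$ depends only on $n,\delta,\eta$ and tends to zero as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the distance in $F$ from $x$ to $F\setminus A$. Since $\eta R^\delta>n$, no ball of radius $R$ is contained in $A$. So $D:=\max_A\rho\le R$.

Put $M(s)=|\{x\mid1\le\rho(x)\le s\}|$. For an integer $1\le s\le D$, choose $y$ with $\rho(y)=\lceil s/2\rceil$. The ball of radius $\lceil s/2\rceil-1$ around $y$ lies in $\{1\le\rho\le s\}$. If $\delta=\eta=1$, we use instead the trivial bound $M(s)\ge s$. In both cases
\begin{equation}\label{layers}
M(s)\ge\sigma\eta\,(s-2)_+^\delta\qquad(s=0,\dots,D).
\end{equation}

Let $f\ge0$ be supported in $A$. Put $\varphi(s)=\max\{f(x)\mid\rho(x)\le s\}$ for integers $s\ge0$, and interpolate linearly. Then $\varphi$ is non-decreasing, $\varphi(0)=0$, and $\varphi$ is constant on $[D,\infty)$. If $\varphi(s)>\varphi(s-1)$, the value $\varphi(s)$ is attained at a vertex with $\rho=s$, which has a neighbour with $\rho=s-1$. Hence $\int_0^R(\varphi')^2\le Q(f)$.

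Summation by parts and \eqref{layers} give
\begin{align*}
\|f\|^2\le\sum_{x\in A}\varphi(\rho(x))^2&=\sum_{s=1}^D\big(\varphi(s)^2-\varphi(s-1)^2\big)\big(|A|-M(s-1)\big)\\
&\le\int_0^R(\varphi^2)'(t)\,\big(n-\sigma\eta(t-3)_+^\delta\big)\,dt.
\end{align*}
Substitute $t=Rv$ and $\psi(v)=\varphi(Rv)$. Since $\eta R^\delta/n\to1$, the last bracket is $n(1-\sigma v^\delta+o(1))$, uniformly in $v$. Moreover
\[
\int_0^1(\psi^2)'(1-\sigma v^\delta)\,dv=\int\psi^2\,dm,\qquad\int_0^1(\psi^2)'\,dv=\psi(1)^2\le\int_0^1(\psi')^2\,dv.
\]
By \eqref{string} we conclude that
\[
\|f\|^2\le n\big(\Lambda_\delta^{-1}+o(1)\big)\int_0^1(\psi')^2\,dv\le nR\big(\Lambda_\delta^{-1}+o(1)\big)Q(f).
\]
Finally, $\Lambda_\delta/(nR)$ is asymptotic to $(\kappa/n)^{(\delta+1)/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We may assume $\eps<\frac12$. Put $n=(1-\eps)\kappa((1+\eps)E)^{-\delta/(\delta+1)}$ and let $R$ be as in Lemma \ref{lem:FK}. Let $X_j$ be the set of $x\in F_j$ with $|B^{F_j}_r(x)|<\eta r^\delta$ for some $r\in\{1,\dots,R\}$. For fixed $E$, condition \eqref{density} gives $|X_j|/|F_j|\to0$.

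If $E$ is small, Lemma \ref{lem:FK} shows that every set with $\lambda_{F_j}(A)\le(1+\eps)E$ either meets $X_j$ or has more than $n$ vertices. Consequently
\[
\Pi_{F_j}((1+\eps)E,z)\le|X_j|+|F_j|\,z^n.
\]
Theorem \ref{thm:packing} now yields $\overline N_\cF(E)\le\Phi(E)^{(1-\eps)n}$. Renaming $\eps$ gives the assertion.
\end{proof}

\begin{remark}
In the Bernoulli models, $n(E;h^F_\omega)$ is at most the number of open sites when $E<1$, so $\overline N_\cF(E)\le p$. Together with Theorem \ref{thm:density} this gives a constant $\gamma=\gamma(p,\delta,\eta)>0$ with
\[
\overline N_\cF(E)\le\exp\big[-\gamma E^{-\delta/(\delta+1)}\big]\qquad\text{for all }0<E<1.
\]
So \eqref{old} is improved on a range that contains the whole energy range considered in \cite{SSV}.
\end{remark}

\begin{remark}
Better Faber--Krahn inequalities can be inserted in the same way. Suppose that the Dirichlet ground state energy in $G$ of every finite set $A$ is at least $c|A|^{-1/\nu}$, and that $\cF$ is a F\o lner sequence. Take for $X_j$ the inner boundary of $F_j$. The proof above then gives $\overline N_\cF(E)\le\Phi(E)^{(1-o(1))(c/E)^\nu}$. No estimate of Neumann spectral gaps, as used in \cite{SSV,SWZ2}, is required.
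\end{remark}

\section{Application to graphs of polynomial growth}

We now return to the class of graphs studied in \cite{SSV} and show that Theorem \ref{thm:density} is the best possible bound there.

\begin{theorem}\label{thm:optimal}
Let $\mu$ be regular and assume \eqref{cases}. For each of the following two statements there are a connected infinite graph $G$, a constant $C$, and an exhausting F\o lner sequence $\cF$ of $\delta$-dimensional density $\eta$ for which it holds.
\begin{enumerate}
\item[(1)] $|B_r(x)|\le Cr^\delta\ln^\delta(1+r)$ for all $x$ and $r\ge1$, and for both $N=\underline N_\cF$ and $N=\overline N_\cF$,
\[
\lim_{E\searrow0}\frac{E^{\frac\delta{\delta+1}}\ln N(E)}{|\ln\Phi(E)|}=-\kappa.
\]
\item[(2)] For a prescribed $\eps>0$: $|B_r(x)|\le Cr^\delta$ for all $x$ and $r\ge1$, and
\[
\liminf_{E\searrow0}\frac{E^{\frac\delta{\delta+1}}\ln\underline N_\cF(E)}{|\ln\Phi(E)|}\ge-(1+\eps)\kappa.
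\]
\end{enumerate}
\end{theorem}

The idea is to attach approximations of the extremal set in Lemma \ref{lem:FK}, of all sizes, to a $\delta$-dimensional tree. They must be frequent enough to be seen by $\underline N_\cF$ and rare enough to respect the volume bounds.

\begin{proof}
We first treat $\delta>1$. In Steps 1--3, $C$ denotes constants depending only on $\delta$ and $\eta$.

\emph{Step 1: cells.} Let $T_0$ be an edge, whose endpoints we call its first and second terminal. Suppose that $T_k$ has been defined and has $e_k$ edges. Take $N_k=\lceil2^{(k+1)\delta}/e_k\rceil$ copies of $T_k$ and identify their second terminals to one vertex, the \emph{centre}. The resulting tree is $T_{k+1}$. Its first and second terminals are the first terminals of the first and second copy. By induction,
\[
2^{k\delta}\le e_k<2\cdot2^{k\delta},\qquad2\le N_k\le\lceil2^\delta\rceil,
\]
the diameter of $T_k$ is $2^k$, and its terminals are leaves at distance $2^k$.

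Regard $T_k$ as the first copy in $T_{k+1}$ and put $T_\infty=\bigcup_kT_k$. For finite $j\le k\le\infty$, the tree $T_k$ is a union of copies of $T_j$, called \emph{$j$-cells}, which meet only in terminals. Each vertex is the centre of at most one cell. A ball of radius $r\ge2^j$ contains a $j$-cell. A ball of radius $r<2^j$ contains at most two terminals of $j$-cells, so it meets a bounded number of $j$-cells. Hence
\begin{equation}\label{cellgrowth}
\min\{r/2,2^k\}^\delta\le|B^{T_k}_r(x)|\le C\min\{r,2^k\}^\delta\qquad(r\ge1,\ k\le\infty).
\end{equation}

\emph{Step 2: wells.} Fix an integer $K$ with $\theta:=\eta/K\le16^{-\delta}$, and an integer $i_0\ge9$ with $(i_0+1)^\delta-i_0^\delta\ge10^\delta$. For integers $1\le L\le k$ put $\ell=2^k$ and
\begin{gather*}
t_i=\Big(\frac{i+i_0}2\Big)^\delta\quad(0\le i<L),\qquad t_L=(L+i_0)^\delta,\\
a_0=\lceil(2L+5)^\delta\rceil,\qquad a_i=\big\lceil\theta\ell^\delta(t_i-t_{i-1})/e_k\big\rceil\quad(1\le i\le L).
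\end{gather*}
Then $a_*:=\max_ia_i\le CL^\delta$. Choose $k_0\ge2$ such that $a_*\le\ell$ whenever $k\ge k_0$.

For $k\ge k_0$, glue copies $C_0,\dots,C_L$ of $T_k$ in a row, terminal to terminal. The \emph{root} is the free terminal of $C_0$, and the \emph{spine} is the path from the root to the free terminal of $C_L$. To $C_i$ attach $a_i$ further copies of $T_k$, called \emph{branches}, each by one of its terminals. They are attached at the spine vertices of $C_i$ at distances $j\lfloor\ell/a_*\rfloor$, $j=1,\dots,a_i$, from the terminal nearer to the root. Let $Z_i$ be $C_i$ together with its branches, and let $Y_{k,L}=\bigcup_iZ_i$. We call this tree a \emph{well}. It has at most $CL^\delta\ell^\delta$ vertices.

A ball of radius $r\ge1$ in $Y_{k,L}$ meets at most $C(1+ra_*/\ell)$ branches and at most $C(1+r/\ell)$ of the $C_i$. By \eqref{cellgrowth} it has at most $Cr^\delta(1+a_*\min\{1,r/\ell\})$ vertices. If $r<\sqrt\ell$, the bracket is bounded. If $r\ge\sqrt\ell$, then $L\le k\le2\log_2r$. Therefore
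\begin{equation}\label{wellgrowth}
|B_r^{Y_{k,L}}(x)|\le Cr^\delta\min\{L,\ln(1+r)\}^\delta.
\end{equation}

\emph{Step 3: the graph and the upper volume bound.} Fix $L^*\in\NN\cup\{\infty\}$. For all $k\ge k_0$ and $1\le L\le\min\{k,L^*\}$, attach a copy of $Y_{k,L}$ by its root to the centre of every $(k^2+L)$-cell of $T_\infty$. Call the resulting tree $\Gamma$. The numbers $k^2+L$ are distinct, so each vertex receives at most one well.

Since $\sum_{k,L}|Y_{k,L}|/e_{k^2+L}<\infty$, a $j$-cell of $T_\infty$ together with the wells at its non-terminal vertices has at most $Ce_j$ vertices. Let $2^{j-1}\le r<2^j$. A ball of radius $r$ in $\Gamma$ is covered by a bounded number of such decorated $j$-cells and at most three balls of radius $r$ in wells. By \eqref{wellgrowth},
\begin{equation}\label{uppergrowth}
|B^\Gamma_r(x)|\le Cr^\delta\min\{L^*,\ln(1+r)\}^\delta.
\end{equation}

The graph $G$ arises from $\Gamma$ by extending each vertex to a clique of $K$ vertices, using $K-1$ new vertices each time. It also satisfies \eqref{uppergrowth}. Let $F_j$ consist of $T_j$, the wells at its non-terminal vertices, and all their cliques. Then $e_j\le|F_j|\le Ce_j$, and only one vertex of $F_j$ has neighbours outside $F_j$. So $\cF=(F_j)$ is an exhausting F\o lner sequence.

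\emph{Step 4: the lower volume bound.} We claim that
\begin{equation}\label{lowergrowth}
|B_r^\Gamma(x)|\ge\theta(r+3)^\delta\qquad\text{for all }x\in\Gamma\text{ and all integers }r\ge0.
\end{equation}
This is clear for $r=0$. For $r\ge1$ the right side is at most $(r/4)^\delta$. So \eqref{cellgrowth} settles the case $x\in T_\infty$, and also the case that $x$ lies in a well $Y_{k,L}$ and $r<3\ell$. If $x$ lies in this well and $r\ge2(L+2)\ell$, the ball contains the ball of radius $r/2$ in $T_\infty$ around the root, and \eqref{cellgrowth} applies again.

In the remaining case let $x\in Z_i$ and put $\nu=\lfloor r/\ell\rfloor-3$, so that $0\le\nu\le2L$. The ball contains every $Z_j$ with $|j-i|\le\nu$. As $r+3\le(\nu+5)\ell$, it suffices to find $\theta\ell^\delta(\nu+5)^\delta$ vertices in these sets. Each branch contributes $e_k$ vertices. There are three possibilities.
\begin{itemize}
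\item If $i\le\nu$, the $a_0$ branches of $Z_0$ suffice.
\item If $i>\nu$ and $i+\nu<L$, convexity and the choice of $i_0$ give
\[
t_{i+\nu}-t_{i-\nu-1}\ge2^{-\delta}\big((2\nu+1+i_0)^\delta-i_0^\delta\big)\ge(\nu+5)^\delta.
\]
For the last step, note that $(s+i_0)^\delta-(s+9)^\delta$ is non-decreasing in $s$ and is at least $i_0^\delta$ at $s=1$.
\item If $i>\nu$ and $i+\nu\ge L$, then $L+i_0-\nu\ge9$, and
\[
t_L-t_{i-\nu-1}\ge(L+i_0)^\delta-(L+i_0-\nu-5)^\delta\ge(\nu+5)^\delta.
\]
\end{itemize}
This proves \eqref{lowergrowth}.

For real $r\ge2$, a ball of radius $r$ in $G$ contains the cliques of a ball of radius $\lfloor r\rfloor-2$ in $\Gamma$. So it has at least $K\theta(\lfloor r\rfloor+1)^\delta\ge\eta r^\delta$ vertices. For $1\le r<2$ it has at least $K\ge\eta r^\delta$ vertices. For fixed $r$ we have $B^{F_j}_r(x)=B^G_r(x)$ for all but boundedly many $x\in F_j$. Hence $\cF$ satisfies \eqref{density}.

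\emph{Step 5: trial functions.} In a well $Y_{k,L}\subseteq F_j$, let $A$ consist of $Z_1\cup\dots\cup Z_L$ and the corresponding cliques. Put $R=L\ell$. For $x\in A$ let $s(x)\in[0,R]$ be the distance from the common terminal of $C_0$ and $C_1$ to the spine vertex nearest to $x$. With $\psi$ the minimizer in \eqref{string}, put $f(x)=\psi(s(x)/R)$ on $A$ and $f=0$ elsewhere.

Only spine edges contribute to $Q(f)$, so $Q(f)\le R^{-1}\int_0^1(\psi')^2$. The branches of $Z_i$ with their cliques contain at least $\eta\ell^\delta(t_i-t_{i-1})$ vertices, on which $s(x)/R\in[\frac{i-1}L,\frac iL]$. As $L\to\infty$, the measures with mass $L^{-\delta}(t_i-t_{i-1})$ at $i/L$ converge weakly to $m$. Since $\psi$ is continuous,
\[
\|f\|^2\ge\eta R^\delta\Big(\int\psi^2\,dm-o(1)\Big).
\]
Furthermore $|A|\le K(\theta\ell^\delta t_L+2Le_k+1)$. Using $\delta>1$, we find that as $L\to\infty$, uniformly in $k\ge L$,
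\begin{equation}\label{wellenergy}
|A|\le(1+o(1))\,\eta R^\delta,\qquad\lambda_{F_j}(A)\le(1+o(1))\frac{\Lambda_\delta}{\eta R^{\delta+1}}.
\end{equation}

For $\delta=\eta=1$ the construction is simpler. Take $K=1$, let $Y_{k,L}$ be a path with $R=L2^k$ edges rooted at one end, and let $A$ be the set of its other vertices. Steps 1 and 3 are unchanged, and $|B_r(x)|\ge r$ holds in any infinite connected graph. The trial function $\sin(\pi s/2R)$ gives \eqref{wellenergy}.

\emph{Step 6: conclusion.} Let $\eps'\in(0,\frac14)$. Choose $L_0\ge1/\eps'$ so large that the errors $o(1)$ in \eqref{wellenergy} are at most $\eps'$ for $L\ge L_0$, and suppose that $L^*\ge2L_0$. Successive numbers of the form $R=L2^k$ with $L_0\le L\le2L_0$ have ratio at most $1+\eps'$. So for every small $E$ we can choose $k$ and $L$ with
\[
\lambda_{F_j}(A)\le(1-2\eps')E,\qquad|A|\le(1+O(\eps'))\,\kappa\,E^{-\frac\delta{\delta+1}},\qquad k=O(|\ln E|).
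\]
For large $j$, the set $F_j$ contains $e_j/e_{k^2+L}$ disjoint copies of $A$. The lower bound in Theorem \ref{thm:packing} gives
\[
\underline N_\cF(E)\ge\frac{\eps'}{C\,e_{k^2+L}}\,\Phi(E)^{(1+\eps')|A|}.
\]
Since $\ln e_{k^2+L}=O(|\ln E|^2)$, the lower limit in (2) is at least $-(1+O(\eps'))\kappa$.

For (2), take $\eps'$ small and $L^*=2L_0$. For (1), take $L^*=\infty$, let $\eps'\searrow0$, and combine with Theorem \ref{thm:density}. In both cases the volume bound is \eqref{uppergrowth}.
\end{proof}

Thus, for every $d\ge\delta$, the best Lifshitz exponent valid under the hypotheses of \cite{SSV} is $\delta/(\delta+1)$, and the best constant valid for all $b_d$ is $\kappa|\ln p|$. We have not determined the best constant when the value of $b_d$ is prescribed as well.

\begin{thebibliography}{99}

\bibitem{Antal} P. Antal, Enlargement of obstacles for the simple random walk, \emph{Ann. Probab.} 23 (1995) 1061--1101.

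\bibitem{AV} T. Antunovi\'c and I. Veseli\'c, Equality of Lifshitz and van Hove exponents on amenable Cayley graphs, \emph{J. Math. Pures Appl.} 92 (2009) 342--362.

\bibitem{BCG} M. Barlow, T. Coulhon and A. Grigor'yan, Manifolds and graphs with slow heat kernel decay, \emph{Invent. Math.} 144 (2001) 609--649.

\bibitem{BK} M. Biskup and W. K\"onig, Long-time tails in the parabolic Anderson model with bounded potential, \emph{Ann. Probab.} 29 (2001) 636--682.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On the number of distinct sites visited by a random walk, \emph{Comm. Pure Appl. Math.} 32 (1979) 721--747.

\bibitem{HP} R. Hariharan and D. Panigrahi, A general framework for graph sparsification, arXiv:1004.4080.

\bibitem{Kesten} H. Kesten, \emph{Percolation theory for mathematicians}, Birkh\"auser, Boston, 1982.

\bibitem{KM} W. Kirsch and P. M\"uller, Spectral properties of the Laplacian on bond-percolation graphs, \emph{Math. Z.} 252 (2006) 899--916.

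\bibitem{Lif} I. M. Lifshitz, Energy spectrum structure and quantum states of disordered condensed systems, \emph{Sov. Phys. Usp.} 7 (1965) 549--573.

\bibitem{MS} P. M\"uller and P. Stollmann, Spectral asymptotics of the Laplacian on supercritical bond-percolation graphs, \emph{J. Funct. Anal.} 252 (2007) 233--246.

\bibitem{NI} H. Nagamochi and T. Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, \emph{Algorithmica} 7 (1992) 583--596.

\bibitem{SSV} R. Samavat, P. Stollmann and I. Veseli\'c, Lifshitz asymptotics for percolation Hamiltonians, arXiv:1308.1842.

\bibitem{SWZ1} L. Shou, W. Wang and S. Zhang, Landscape estimates of the integrated density of states for Jacobi operators on graphs, arXiv:2406.06794.

\bibitem{SWZ2} L. Shou, W. Wang and S. Zhang, Edge localization and Lifshitz tails for graphs with Ahlfors regular volume growth, arXiv:2604.01584.

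\bibitem{Simon} B. Simon, Lifschitz tails for the Anderson model, \emph{J. Stat. Phys.} 38 (1985) 65--76.

\bibitem{Sznitman} A.-S. Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
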